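\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\prim{{\rm prim}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{center}
{\LARGE\bf On the locus of hypersurfaces\\[2mm] carrying a fake linear cycle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A fake linear cycle is a non-linear Hodge cycle whose Hodge locus has a Zariski tangent space as large as that of a linear cycle. Duque Franco and Villaflor classified these cycles in Fermat varieties. We study them in arbitrary smooth hypersurfaces of even dimension $n$ and degree $d\ge 2+\frac6n$. We prove that they occur in codimension exactly $\binom{\frac n2+1+d}{d}-(\frac n2+2)^2$, and that the families of this codimension are those given by $d$ linear subvarieties in a pencil, with rational cross-ratios. A gap separates them from all other families. We also extend the complete classification from Fermat varieties to all sums of binary forms, where new cycles arise from complex multiplication. Finally, we exhibit fake linear cycles whose Hodge locus is reduced.
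\end{abstract}

\section{Introduction}

Let $T$ be the space of smooth hypersurfaces $X=\{F=0\}\subseteq\PP^{n+1}$ of degree $d$ and even dimension $n\ge2$. By a \emph{Hodge cycle} we mean a non-zero class $\lambda\in H^n(X,\Q)_\prim$ of type $(\frac n2,\frac n2)$. Its Hodge locus $V_\lambda\subseteq(T,F)$ is the germ of analytic scheme along which $\lambda$ keeps this type. The simplest examples are the \emph{linear cycles}, that is, the rational multiples of $[\PP^{\frac n2}]_\prim$ for $\PP^{\frac n2}\subseteq X$. Put
$$
m:=\frac n2+1,\qquad c(p):=\binom{p+d-1}{d}-p^2 .
$$
The Hodge locus of a linear cycle has codimension $c(m)$. Green \cite{Gre} and Voisin \cite{Voi} proved that these are the largest Hodge loci for surfaces of degree $d\ge5$, and Otwinowska \cite{Otw02} did so in every dimension for $d\gg n$. At the Fermat point, Movasati \cite{Mov17} showed that $\codim T_FV_\lambda\ge c(m)$, and he conjectured that equality characterizes linear cycles \cite[Conjecture 18.8]{Mov21}. Villaflor \cite{VilS} confirmed this for $d\ne3,4,6$.

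For $d=3,4,6$ the conjecture was disproved by Duque Franco and Villaflor. They call a non-linear Hodge cycle with $\codim T_FV_\lambda=c(m)$ a \emph{fake linear cycle}, and their main theorem \cite[Theorem 1.1]{DV1} lists all such cycles in Fermat varieties. In \cite{DV2} they constructed examples in every degree, as joins of $0$-dimensional cycles inside certain sums of binary forms. These results leave open how often fake linear cycles occur in $T$, and what they look like when $F$ does not split.

To state our answer, let $x,y,z_1,\dots,z_{m-1}$ be independent linear forms and consider a smooth hypersurface with equation
\begin{equation}\label{pencil}
F=\prod_{i=1}^d(x-r_iy)+z_1G_1+\dots+z_{m-1}G_{m-1}.
\end{equation}
It contains $d$ members $\PP_i:=\{x-r_iy=z_1=\dots=z_{m-1}=0\}$ of a pencil of linear subvarieties of dimension $\frac n2$. When all the $r_i$ are rational, we call the non-zero rational multiples of
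$$
\lambda_r:=r_1[\PP_1]_\prim+\dots+r_d[\PP_d]_\prim
$$
\emph{pencil cycles}. For distinct $r_1,\dots,r_d\in\Q$, let $\Sigma_r\subseteq T$ be the set of hypersurfaces that can be written as in \eqref{pencil}. For a fake linear cycle $\lambda$, let $Z_\lambda\subseteq V_\lambda$ be the reduced analytic germ along which $\lambda$ remains a fake linear cycle.

\begin{theorem}\label{thmA}
Let $n$ be even and $d\ge2+\frac6n$, and let $X=\{F=0\}$ be any smooth hypersurface of degree $d$ and dimension $n$.
\begin{itemize}
\item[(i)] Every pencil cycle $\lambda$ is a fake linear cycle. The germ $Z_\lambda$ is smooth of codimension $c(m+1)$, and $\lambda$ remains a pencil cycle along it.
\item[(ii)] Every other fake linear cycle satisfies
$$\codim Z_\lambda\ge\codim T_FZ_\lambda\ge 2c(m+1)-c(m).$$
\end{itemize}
Hence the hypersurfaces carrying a fake linear cycle form a subset of $T$ of codimension exactly
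$$
\binom{\frac n2+1+d}{d}-\Big(\frac n2+2\Big)^2 .
$$
Its families of this codimension are the $\Sigma_r$, and for $d\ge4$ there are infinitely many of them.
\end{theorem}

For fixed $n$ and large $d$, the bound in (ii) is almost twice the codimension in (i). Other jumps of $T_FV_\lambda$, for two linear cycles meeting in codimension one, were found by Kloosterman \cite{Klo}.

Our second result is a complete classification for a class of hypersurfaces containing the Fermat varieties and the sums of binary forms of \cite{DV2}. To a linear or fake linear cycle we attach an $m$-dimensional subspace $\Pi_\lambda\subseteq\C^{n+2}$, cut out by the linear forms in its Artinian Gorenstein ideal. This subspace determines $\lambda$ up to a scalar, and $\lambda$ is fake if and only if $F|_{\Pi_\lambda}\ne0$ (Proposition \ref{lintype}). So it is enough to list the pairs $(F,\Pi_\lambda)$. The direct sum of two pairs in disjoint variables is $(F+F',\Pi\oplus\Pi')$. We write $\zeta_d=e^{2\pi i/d}$ and $\mathbb S^1_{\Q(\zeta_d)}=\{t\in\Q(\zeta_d):|t|=1\}$.

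\begin{theorem}\label{thmB}
Let $n$ be even and $d\ge2+\frac6n$, and let $F\in T$ be a sum of binary forms in disjoint variables. A subspace $\Pi$ equals $\Pi_\lambda$ for a linear or fake linear cycle $\lambda$ if and only if $(F,\Pi)$ is a direct sum of pairs of the following two types.
\begin{itemize}
\item[(A)] $(f,\C\cdot p)$, where $f$ is a binary form and $p\in\PP^1$. Either $f(p)=0$, or some projective transformation sends $p$ and all the roots of $f$ into $\PP^1(\Q)$.
\item[(B)] $(f(u)-f(v),\{u=tv\})$, where $u,v\in\C^2$ and $f$ is not a sum of two $d$-th powers. Either $t^d=1$, or else $d\in\{4,6\}$, $t\in\mathbb S^1_{\Q(\zeta_d)}$ and the Jacobian of the plane curve $w^d=f(u)$ is isogenous to a power of $\C/\Z[\zeta_d]$.
\end{itemize}
All these cycles are algebraic.
\end{theorem}

For Fermat varieties this gives back the classification of \cite{DV1} (Remark \ref{fermat}). The cycles built from type (A) are the joins of \cite{DV2}, so for $d\ne4,6$ the theorem says that this construction is exhaustive on sums of binary forms. For $d=4$ it is not (Remark \ref{quartic}). We do not classify the cycles of Theorem \ref{thmA}(ii) on arbitrary hypersurfaces, and we do not know whether the bound there is optimal.

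Theorem \ref{thmA} implies that the Hodge locus of a fake linear cycle is never smooth, since otherwise $Z_\lambda=V_\lambda$ would have codimension $c(m)$. For their examples this was proved in \cite{DV1,DV2}. These loci are described as non-reduced in \cite{DV1}, but the argument there only excludes smoothness, and \cite{DV2} allows for them to be reduced and singular. This second possibility does occur.

\begin{theorem}\label{thmC}
Let $\lambda$ be a fake linear cycle of a sextic surface, given by two pairs of type (A), both with $f(p)\ne0$. Then $V_\lambda$ is a reduced complete intersection of codimension $10$. This applies to infinitely many non-proportional fake linear cycles of the Fermat sextic surface.
\end{theorem}

Besides classical Hodge theory and the cycle class formulas of \cite{VilP,DV2}, we use the Eisenbud--Green--Harris conjecture \cite{EGH}, proved in the recent preprint \cite{OAI}. The main new step is Proposition \ref{key}, which recognizes pencil cycles from a second order invariant.

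In \S\ref{s2} we recall the periods of the Milnor fibre, and in \S\ref{s3} the facts we need on Artinian Gorenstein ideals. Pencil cycles are studied in \S\ref{s4}. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in \S\ref{s5}, \S\ref{s6} and \S\ref{s7} respectively.

\section{Topology and periods of the Milnor fibre}\label{s2}

In this section $m\ge1$ and $d\ge3$ are arbitrary. Let $V=\C^{2m}$ and $S=\mathrm{Sym}\,V^*$. Let $J=J^F$ be the Jacobian ideal, $R=R^F=S/J$, and
$$\sigma:=m(d-2).$$
The ring $R$ is Artinian Gorenstein of socle degree $2\sigma$. Put $\cH(F):=H_{2m-1}(\{F=1\},\Q)$. For $\gamma\in\cH(F)_\C$ define a linear form $\mu_\gamma$ on $S$ by
$$
\mu_\gamma(Q):=\int_{\R_{\ge0}\cdot\gamma}Qe^{-F}dx=\frac1d\,\Gamma\Big(\frac{j+2m}{d}\Big)\int_\gamma Q\,\Omega\qquad(Q\in S_j),
$$
where $\Omega$ is the contraction of the volume form $dx$ with the Euler field. We collect some classical facts.

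\begin{proposition}\label{classical}
\begin{itemize}
\item[(i)] We have $\mu_\gamma(Q\,\partial_vF)=\mu_\gamma(\partial_vQ)$ for all $v\in V$ and $Q\in S$. If $\mu_\gamma$ vanishes in degrees $\le2\sigma$, then $\gamma=0$.
\item[(ii)] For $F,F'$ in disjoint variables, $\cH(F+F')=\cH(F)\otimes\cH(F')$ and $\mu_{\gamma\otimes\gamma'}=\mu_\gamma\otimes\mu_{\gamma'}$.
\item[(iii)] The space $H^n(X,\Q)_\prim$ is identified with the part of $\cH(F)$ invariant under multiplication by $\zeta_d$. For $\lambda\in H^n(X,\C)_\prim$, the form $\mu_\lambda$ is supported in the degrees $qd-2m$. There it is given, for a constant $\kappa\neq0$, by
$$
\mu_\lambda(Q)=\kappa\,(q-1)!\int_\lambda\res\Big(\frac{Q\Omega}{F^q}\Big).
$$
\item[(iv)] The class $\lambda$ is of type $(\frac n2,\frac n2)$ if and only if $\mu_\lambda$ and $\mu_{\bar\lambda}$ vanish in degrees $<\sigma$. Taking the \emph{leading term} $\mu_\lambda|_{S_\sigma}$ gives an isomorphism $H^{\frac n2,\frac n2}(X)_\prim\simeq R_\sigma^*$.
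\end{itemize}
\end{proposition}

\begin{proof}
The identity in (i) is Stokes' formula. By induction on the degree, it shows that $\mu_\gamma=0$ if $\mu_\gamma$ vanishes in degrees $\le 2\sigma$. Then $\gamma=0$ by the algebraic de Rham theorem. Item (ii) is the theorem of Sebastiani and Thom \cite{ST} together with Fubini's theorem, since the cone over a join is the product of the cones. The identification in (iii) is given by Poincar\'e duality, the tube map and the covering $\{F=1\}\to\PP^{n+1}\setminus X$. Item (iv) is dual to Griffiths' description of the Hodge filtration by the order of the pole \cite{Gri}.
\end{proof}

Let $\lambda$ be a Hodge cycle and let $G\in S_d$ be small. Expanding $(F+G)^{-q}$ in (iii), we see that the parallel transport of $\lambda$ to $F+G$ has the linear form
\begin{equation}\label{taylor}
\mu_\lambda^{F+G}(Q)=\sum_{j\ge0}\frac{(-1)^j}{j!}\,\mu_\lambda(QG^j).
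\end{equation}
The scheme $V_\lambda$ is defined by the equations $\mu^{F+G}_\lambda(E)=0$ for $E\in S_{\sigma-d}$.

\section{Artinian Gorenstein ideals and their Hilbert functions}\label{s3}

Let $\psi\ne0$ be a linear form on $R_s$. For a homogeneous $A\in S$ put $(A\psi)(Q):=\psi(AQ)$. The forms $A$ with $A\psi=0$ span an Artinian Gorenstein ideal $I^\psi\supseteq J$ of socle degree $s$, which determines $\psi$ up to a scalar. Let $\Pi_\psi\subseteq V$ be the zero set of $I^\psi_1$.

When $\psi$ is the leading term of a non-zero class $\lambda\in H^{\frac n2,\frac n2}(X)_\prim$, we write $J^{F,\lambda}$ and $\Pi_\lambda$. For a Hodge cycle, \eqref{taylor} gives the usual description
$$T_FV_\lambda=J^{F,\lambda}_d.$$
Write $\lambda=\res(P_\lambda\Omega/F^m)^{\frac n2,\frac n2}$. By \cite{CG}, the cup product corresponds, up to a non-zero constant, to the multiplication $R_\sigma\times R_\sigma\to R_{2\sigma}$. In particular $J^{F,\lambda}=(J:P_\lambda)$.

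If $F=\ell_1g_1+\dots+\ell_mg_m$ with the $\ell_i$ linear, then by \cite[Theorem 1.1]{VilP} the primitive class of $\{\ell_1=\dots=\ell_m=0\}$ has
\begin{equation}\label{cycleclass}
P=\det\mathrm{Jac}(\ell_1,g_1,\dots,\ell_m,g_m),
\end{equation}
up to a non-zero factor depending only on $n$ and $d$. This class is non-zero, because the self-intersection of the linear subvariety is an integer and so differs from $1/d$.

Note that $c(p)$ is the number of monomials of degree $d$ in $p$ variables with all exponents $\le d-2$.

\begin{lemma}\label{ess}
We have $(d-2)\dim\Pi_\psi\ge s$. Suppose that equality holds, and put $p=\dim\Pi_\psi$. Then the restriction of $J_{d-1}$ to $\Pi_\psi$ is spanned by a regular sequence of length $p$. Moreover $I^\psi=I(\Pi_\psi)+J$ and $\codim I^\psi_d=c(p)$.
\end{lemma}

\begin{proof}
Let $p=\dim\Pi_\psi$. The restriction of $J_{d-1}$ to $\Pi_\psi$ has no common zero except the origin, so it contains a regular sequence $g_1,\dots,g_p$. Then $S/I^\psi$ is a quotient of $\C[\Pi_\psi]/(g_1,\dots,g_p)$. This last ring is Gorenstein of socle degree $p(d-2)$, and all its proper quotients vanish in that degree. The assertions follow.
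\end{proof}

We use the Eisenbud--Green--Harris conjecture in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{OAI}}]\label{egh}
Let $K\subseteq\C[x_1,\dots,x_N]$ be a homogeneous ideal containing a regular sequence of $N$ forms of degree $d-1\ge2$, and let $h$ be the Hilbert function of the quotient. Order the monomials of degree $j$ with all exponents $\le d-2$ lexicographically, with $x_N>\dots>x_1$, and let $\Delta_j$ consist of the $h(j)$ smallest ones. Then $\bigcup_j\Delta_j$ is closed under taking divisors.
\end{theorem}

\begin{lemma}\label{count}
Let $K\supseteq J$ be a homogeneous ideal, let $h(j)=\dim(S/K)_j$, and let $s=p(d-2)>d$.
\begin{itemize}
\item[(a)] If $h(s)\ge1$, then $h(d)\ge c(p)$, and equality implies $h(s-1)\le p$.
\item[(b)] If $h(s)\ge2$, then $h(d)\ge2c(p)-c(p-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), $\Delta_s$ contains $M=(x_1\cdots x_p)^{d-2}$, which has $c(p)$ divisors of degree $d$. If these fill $\Delta_d$, then the monomials of $\Delta_{s-1}$ involve only $x_1,\dots,x_p$, because $s-1\ge d$. So there are at most $p$ of them.

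In case (b), $\Delta_s$ also contains the next monomial, $Mx_{p+1}/x_p$. Its divisors of degree $d$ involving $x_{p+1}$ correspond to the divisors of $M$ of degree $d$ involving $x_p$. There are $c(p)-c(p-1)$ of these.
\end{proof}

From now on $n\ge2$ and $d\ge2+\frac6n$, which means that $\sigma>d$. The use of Hilbert function bounds in the next statement goes back to \cite{Otw02}. The case of the Fermat point is in \cite{Mov17,VilS}.

\begin{proposition}\label{lintype}
Every Hodge cycle satisfies $\codim T_FV_\lambda\ge c(m)$, with equality if and only if $\dim\Pi_\lambda=m$. In that case $\Pi_\lambda$ determines $\lambda$ up to a scalar inside $H^{\frac n2,\frac n2}(X)_\prim$, and $\lambda$ is a linear cycle if and only if $F|_{\Pi_\lambda}=0$.
\end{proposition}

\begin{proof}
Lemma \ref{count}(a) for $K=J^{F,\lambda}$ gives the inequality. If equality holds, Gorenstein duality gives $\dim\Pi_\lambda=h(1)=h(\sigma-1)\le m$. Lemma \ref{ess} gives $\dim \Pi_\lambda\ge m$, the converse implication, and the equality $J^{F,\lambda}=I(\Pi_\lambda)+J$. So $\Pi_\lambda$ determines $\lambda$ up to a scalar.

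Let $\PP(\Pi)=\{\ell_1=\dots=\ell_m=0\}\subseteq X$. Cramer's rule applied to $dF=\sum(g_i\,d\ell_i+\ell_i\,dg_i)$ shows that $\ell_iP\in J$, with $P$ as in \eqref{cycleclass}. Thus the subspace attached to $[\PP(\Pi)]_\prim$ is $\Pi$ itself, and the last assertion follows.
\end{proof}

\begin{remark}\label{bundle}
Let $\lambda$ be a fake linear cycle. For $F'\in V_\lambda$, the leading term of $\mu_\lambda^{F'}$ defines a map $S_1\to S_{\sigma-1}^*$. Its rank is at least $m$ and its kernel is $J_1^{F',\lambda}$. The condition $F'|_{\Pi_\lambda}\ne0$ is open on the locus where the rank equals $m$, so $Z_\lambda$ is the germ of this locus. Therefore $Z_\lambda$ is analytic, and the spaces $J_1^{F',\lambda}$ form a holomorphic vector bundle on it.
\end{remark}

\section{Pencil cycles}\label{s4}

In this section the $r_i$ are complex numbers, and $f=\prod_i(x-r_iy)$.

\begin{proposition}\label{proppencil}
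Let $F\in T$ be as in \eqref{pencil}.
\begin{itemize}
\item[(i)] The $r_i$ are distinct, and $J+(z_1,\dots,z_{m-1})$ has codimension $c(m+1)$ in degree $d$.
\item[(ii)] The class $\lambda_r$ is non-zero, and $\Pi_{\lambda_r}=\{y=z_1=\dots=z_{m-1}=0\}$.
\item[(iii)] If a non-zero complex multiple of $\lambda_r$ is rational, then it is a pencil cycle.
\end{itemize}
\end{proposition}

\begin{proof}
Complete $x,y,z_1,\dots,z_{m-1}$ to a system of coordinates with $w_1,\dots,w_{m-1}$. The ideal
$$J+(z)=(z_1,\dots,z_{m-1},f_x,f_y,G_1,\dots,G_{m-1})$$
is Artinian and has $2m$ generators. So it is a complete intersection, of socle degree $(m+1)(d-2)$. In particular $f_x$ and $f_y$ are coprime, and (i) follows.

Put $\ell_i=x-r_iy$ and $D=\det(\partial G_a/\partial w_b)$. By \eqref{cycleclass}, the class $[\PP_i]_\prim$ corresponds to $A_iD$, where
$$
A_i=(\partial_y+r_i\partial_x)\frac f{\ell_i}=\sum_{l\ne i}(r_i-r_l)\frac{f}{\ell_i\ell_l}\in\C[x,y]_{d-2}.
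$$
In particular $D\notin J$. Cramer's rule applied to $\partial F/\partial w_b=\sum_az_a\,\partial G_a/\partial w_b$ gives $z_aD\in J$. Hence $J+(z)\subseteq(J:D)$. Both ideals are Gorenstein with the same socle degree, so they are equal. They contain no non-zero element of $\C[x,y]_{d-2}$. Therefore $\sum a_i[\PP_i]_\prim=0$ if and only if $\sum a_iA_i=0$.

Let $p_l=(r_l,1)$. We have $A_i(p_l)=-f_x(p_l)$ for $i\ne l$, and $A_l(p_l)=(d-1)f_x(p_l)$. Thus
\begin{equation}\label{values}
\sum_ia_iA_i(p_l)=\Big(d\,a_l-\sum_ia_i\Big)f_x(p_l).
\end{equation}
It follows that $\sum a_i[\PP_i]_\prim=0$ if and only if $a_1=\dots=a_d$. In particular $\lambda_r\neq0$.

Since $f_y(p_l)=-r_lf_x(p_l)$, formula \eqref{values} also gives
$$
y\sum_ir_iA_i=-d\,f_y-\Big(\sum_ir_i\Big)f_x,
$$
as both sides have degree $d-1$ and agree at $p_1,\dots,p_d$. The right side lies in $(J:D)$. So $J^{F,\lambda_r}$ contains $y$ as well as the $z_a$, and (ii) follows from Lemma \ref{ess}.

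Finally, suppose that $\alpha\lambda_r$ is rational, with $\alpha\ne0$. Then it is a rational combination $\sum r_i'[\PP_i]_\prim$, and so $r_i'=\alpha r_i+\beta$ for some $\beta\in\C$. With $y'=y/\alpha$ and $x'=x+\beta y'$ we have $\ell_i=x'-r_i'y'$. This proves (iii).
\end{proof}

\section{A second order invariant and proof of Theorem \ref{thmA}}\label{s5}

Let $\lambda$ be a fake linear cycle. Write $\mu=\mu_\lambda$, $\Pi=\Pi_\lambda$ and $I=J^{F,\lambda}$, so that $\dim I_1=m$. We look at $\mu$ in degree $\sigma+d$. The periods in this degree underlie Maclean's quadratic fundamental form \cite{Mac}, used in \cite{DV1,DV2}. Gorenstein ideals attached to higher pole orders appear in the work of Otwinowska \cite{Otw03}.

For $L\in I_1$, $v\in V$ and $Q\in S_\sigma$ we have $\mu(L\,\partial_vQ)=0$. So Proposition \ref{classical}(i) gives
\begin{equation}\label{basic}
\mu(LQ\,\partial_vF)=L(v)\,\mu(Q).
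\end{equation}

\begin{definition}
For $L,L'\in I_1$, define $\nu_{L,L'}(Q):=\mu(LL'Q)$ for $Q$ of degree $\sigma+d-2=(m+1)(d-2)$. Let $\cN_\lambda$ be the span of all the $\nu_{L,L'}$.
\end{definition}

By \eqref{basic} we have $\nu_{L,L'}(Q'\partial_vF)=L(v)\mu(L'Q')=0$ for all $Q'\in S_{\sigma-1}$. Hence
$$\cN_\lambda\subseteq R^*_{(m+1)(d-2)}.$$

\begin{proposition}\label{key}
We have $\cN_\lambda\ne0$. If $\dim\cN_\lambda=1$, then $\lambda$ is a pencil cycle.
\end{proposition}

\begin{proof}
Let $U:=\{z\in I_1:\nu_{L,z}=0\text{ for all }L\in I_1\}$. If $\partial_vF$ lies in the ideal $(U)$, then the left side of \eqref{basic} vanishes for all $L$ and $Q$. Choosing $Q$ with $\mu(Q)\ne0$, we obtain
\begin{equation}\label{implication}
\partial_vF\in(U)\quad\Longrightarrow\quad v\in\Pi .
\end{equation}

Suppose that $\cN_\lambda=0$, so that $U=I_1$. By Lemma \ref{ess}, the space $\{v:\partial_vF|_\Pi=0\}$ has dimension $m$. By \eqref{implication} it equals $\Pi$. Euler's formula then gives $F|_\Pi=0$, which contradicts Proposition \ref{lintype}.

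Now suppose that $\cN_\lambda=\C\nu$. Then $\nu_{L,L'}=b(L,L')\nu$ for a non-zero symmetric bilinear form $b$ on $I_1$. The form $L''\nu_{L,L'}$ is symmetric in $L,L',L''$, so
\begin{equation}\label{sym}
b(L,L')\,L''\nu=b(L,L'')\,L'\nu\qquad\text{for all }L,L',L''\in I_1 .
\end{equation}
Choose $y\in I_1$ with $b(y,y)=1$, and a basis $z_1,\dots,z_{m-1}$ of its $b$-orthogonal. Taking $(L,L',L'')=(y,y,z_a)$ in \eqref{sym} gives $z_a\nu=0$. Since $\dim\Pi_\nu\ge m+1$ by Lemma \ref{ess}, we conclude that
$$\Pi_\nu=\Lambda:=\{z_1=\dots=z_{m-1}=0\}\qquad\text{and}\qquad y\nu\ne0.$$
Taking $(L,z_a,y)$ in \eqref{sym} now gives $b(L,z_a)=0$ for all $L$. Thus $z_a\in U$.

The equality case of Lemma \ref{ess} applies to $\nu$, so the restriction of $J_{d-1}$ to $\Lambda$ has dimension $m+1$. Hence $\Lambda':=\{v:\partial_vF|_\Lambda=0\}$ has dimension $m-1$. By \eqref{implication} we have $\Lambda'\subseteq\Pi\subseteq\Lambda$. Therefore $F|_\Lambda$ is invariant under translations by $\Lambda'$, and it comes from a binary form $f$ on $\Lambda/\Lambda'$.

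The form $y$ descends to $\Lambda/\Lambda'$, and we complete it to coordinates $x,y$. Since $\Pi=\Lambda\cap\{y=0\}$ and $F|_\Pi\ne0$, we can rescale $x$ so that $f=\prod(x-r_iy)$ with $r_i\in\C$. So $F$ has the form \eqref{pencil}. By Proposition \ref{proppencil}(ii) we have $\Pi_{\lambda_r}=\Pi$, and so $\lambda$ is a multiple of $\lambda_r$ by Proposition \ref{lintype}. By Proposition \ref{proppencil}(iii) it is a pencil cycle.
\end{proof}

\begin{proposition}\label{tangent}
Let $K=\bigcap_{0\neq\nu\in\cN_\lambda}I^\nu$. Then $T_FZ_\lambda\subseteq K_d$.
\end{proposition}

\begin{proof}
Let $L,L'\in I_1$. By Remark \ref{bundle} they extend to holomorphic maps $G\mapsto L_G,L'_G\in S_1$, defined near $0\in S_d$, whose values lie in $J_1^{F+G,\lambda}$ whenever $F+G\in Z_\lambda$. For $Q\in S_{\sigma-2}$, the function
$$G\longmapsto\mu_\lambda^{F+G}(L_GL'_GQ)$$
vanishes on $Z_\lambda$. In its differential at $0$, the terms coming from the derivatives of $L_G$ and $L'_G$ are zero, because they contain a factor $L'$ or $L$ in degree $\sigma$. By \eqref{taylor}, the differential is therefore $G\mapsto-\nu_{L,L'}(QG)$. It vanishes on $T_FZ_\lambda$ for all $L,L',Q$, as claimed.
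\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\lambda$ be a fake linear cycle. The ideal $K$ contains $J$, and its codimension in degree $(m+1)(d-2)$ is $\dim\cN_\lambda$. Propositions \ref{key} and \ref{tangent} and Lemma \ref{count}(a) give
\begin{equation}\label{lower}
\codim T_FZ_\lambda\ge c(m+1).
\end{equation}
If $\lambda$ is not a pencil cycle, then $\dim\cN_\lambda\ge2$, and Lemma \ref{count}(b) gives (ii).

Now let $\lambda$ be a pencil cycle. By Proposition \ref{proppencil}(ii) we have $\dim\Pi_\lambda=m$ and $F|_{\Pi_\lambda}=x^d\ne0$. So $\lambda$ is a fake linear cycle by Proposition \ref{lintype}. Consider the map
$$
\mathrm{GL}(V)\times(z)_d\to S_d,\qquad(g,H)\mapsto g^*(F+H).
$$
Along it the $\PP_i$ deform, and $\lambda$ remains a pencil cycle with the same $r$. The image of its differential at $(1,0)$ is $J_d+(z)_d$, which has codimension $c(m+1)$. Hence $Z_\lambda$ contains a smooth germ of this codimension consisting of pencil cycles. By \eqref{lower}, $Z_\lambda$ equals this germ. This proves (i).

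The same differential shows that the irreducible constructible set $\Sigma_r$ has codimension $c(m+1)$. It is non-empty, since we may take $G_a=z_a^{d-1}+w_a^{d-1}$. The hypersurfaces carrying a fake linear cycle form a countable union of representatives of germs $Z_\lambda$. As $c(m+1)>c(m)$, the statements on its codimension and on its largest families follow from (i) and (ii).

Finally, suppose that the $\Sigma_r$ have only finitely many Zariski closures. Since $\Q^d$ is Zariski dense in $\C^d$, the image of $(g,H,r)\mapsto g^*(\prod(x-r_iy)+H)$, with $r\in\C^d$, still has codimension $c(m+1)$. So its derivatives $-yf/(x-r_iy)$ with respect to the $r_i$ lie in $J+(z)$, for every $F\in T$ as in \eqref{pencil}. Together with $f$, these span $\C[x,y]_d$. For the above choice of the $G_a$ this gives $R^f_d=0$. Hence $d>2d-4$, that is, $d=3$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{s6}

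Write $V=\bigoplus V_j$ and $F=\sum F_j$, where each $F_j$ is either a form in one variable or a binary form which is not a sum of two $d$-th powers. We say that a pair has \emph{shape} (A) or (B) if it is as in Theorem \ref{thmB}, with $p\in\PP^1$ and $t\in\C^\times$ arbitrary. We first determine the shape of $(F,\Pi_\lambda)$, and then impose rationality.

\begin{lemma}\label{binary}
Let $f$ be a binary form of degree $d$ with distinct roots which is not a sum of two $d$-th powers. Then $J^f_{d-1}$ contains no non-zero $(d-1)$-th power. Moreover, every form $g$ of degree $d$ with $J^g=J^f$ is a multiple of $f$.
\end{lemma}

\begin{proof}
Suppose that $\partial_vf=x^{d-1}\neq0$. If $x(v)=0$, then $x^{d-1}$ divides $f$. If $x(v)\ne0$, then $f-x^d/(d\,x(v))$ is killed by $\partial_v$, so it is a $d$-th power. Both cases are excluded.

If $J^g=J^f$, then $\partial_vg=\partial_{Bv}f$ for some endomorphism $B$ of $\C^2$. Let $v$ be an eigenvector of $B$, with eigenvalue $\beta$. Then $\partial_v(g-\beta f)=0$, so $g-\beta f=x^d$ for a linear form $x$. This gives $x^{d-1}\in J^f$, and hence $x=0$.
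\end{proof}

\begin{proposition}\label{shape}
If $\lambda$ is a linear or fake linear cycle, then $(F,\Pi_\lambda)$ is a direct sum of pairs of shapes (A) and (B), each involving one or two of the $F_j$.
\end{proposition}

\begin{proof}
Put $\Pi=\Pi_\lambda$. Let $U_j\subseteq\Pi^*$ be the image of $V_j^*$, and let $W_j\subseteq\mathrm{Sym}^{d-1}U_j$ be the image of $J^{F_j}_{d-1}$. For any set of indices $A$, the spaces $\sum_AU_j$ and $\sum_AW_j$ have the same zero set in $\Pi$. By Lemma \ref{ess}, a basis of $\sum_AW_j$ is part of a regular sequence. Hence
\begin{equation}\label{ranks}
\dim\sum_{j\in A}U_j=\dim\sum_{j\in A}W_j .
\end{equation}
By Lemma \ref{binary}, the space of essential variables of every non-zero element of $W_j$ is the whole of $U_j$.

Let $A$ be minimal such that $\sum_AU_j$ is not direct. By \eqref{ranks} there is a relation $\sum_Aw_j=0$ with $0\ne w_j\in W_j$ for all $j\in A$. For each $i\in A$, this writes $-w_i$ as a sum of forms of degree $d-1\ge2$ in independent sets of variables. Comparing essential variables gives $U_i=\bigoplus_{j\in A\setminus\{i\}}U_j$. So the $U_j$ with $j\in A$ all coincide. It follows that $\Pi^*$ is the direct sum of the distinct non-zero spaces $U^1,\dots,U^e$ among the $U_j$.

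Put $U^0=0$. For $0\le a\le e$, let $V^a$ and $F^a$ be the sums of the $V_j$ and of the $F_j$ with $U_j=U^a$. Then $\Pi=\bigoplus\Pi^a$, where $\Pi^a=\Pi\cap V^a$ has dimension $\dim U^a\le2$. The algebra $S/J^{F,\lambda}=S/(I(\Pi)+J)$ is the tensor product of the algebras $R^{F^a}/I(\Pi^a)$. By \eqref{ranks}, these are complete intersections of socle degree $(d-2)\dim\Pi^a$. Therefore $P_\lambda=\prod P_a$ in $R=\bigotimes R^{F^a}$, where $P_a\in R^{F^a}$ has degree $(d-2)(\dim V^a-\dim\Pi^a)$.

By the Hodge--Riemann relations $\lambda^2\ne0$, so $P_a^2\ne0$ for all $a$. This forces $2\deg P_a\le(d-2)\dim V^a$, that is, $\dim V^a\le2\dim\Pi^a$. Summing over $a$ shows that all these inequalities are equalities. In particular $V^0=0$.

If $\dim\Pi^a=1$, the pair $(F^a,\Pi^a)$ has shape (A). If $\dim\Pi^a=2$, then $V^a=V_i\oplus V_j$ and $\Pi^a$ is the graph of an isomorphism $V_j\simeq V_i$. By \eqref{ranks} we have $W_i=W_j$, so by Lemma \ref{binary} this isomorphism makes $F_i$ and $F_j$ proportional. After rescaling the coordinates of $V_j$, the pair has shape (B).
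\end{proof}

For a pair $(F^a,\Pi^a)$ of shape (A) or (B), the algebra $R^{F^a}/I(\Pi^a)$ is a complete intersection of socle degree $(d-2)\dim\Pi^a$. By Proposition \ref{classical}(iv), it determines a complex primitive class $\lambda^a$ of type $(0,0)$ or $(1,1)$, up to a scalar. We call the pair \emph{rational} if $\lambda^a$ can be chosen rational.

\begin{lemma}\label{typeA}
A pair of shape (A) is rational if and only if it is of type (A).
\end{lemma}

\begin{proof}
If $f(p)=0$, the class is $[p]_\prim$. Otherwise choose coordinates with $p=(1:0)$ and $f=\prod(x-r_iy)$, and put $p_i=(r_i,1)$. Up to a constant, the leading term of $\sum a_i[p_i]_\prim$ is $Q\mapsto\sum a_iQ(p_i)/f_x(p_i)$. Lagrange interpolation gives $\sum r_iQ(p_i)/f_x(p_i)=Q(1,0)$ for $\deg Q=d-2$. So the class of the pair is $\sum r_i[p_i]_\prim$. It has a non-zero rational multiple if and only if some affine transformation makes all the $r_i$ rational.
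\end{proof}

\begin{lemma}\label{typeB}
A pair of shape (B) is rational if and only if it is of type (B).
\end{lemma}

\begin{proof}
Here $d\ge4$, since a binary cubic with distinct roots is a sum of two cubes. Let $\lambda_t$ be the class of the pair. If $t^d=1$ it is the class of a line, so we assume $t^d\ne1$.

The curve $\{f=1\}$ is the complement of $d$ points in $C=\{w^d=f\}$. Under the action of $\zeta=\zeta_d$, the space $\cH(f)$ is the direct sum of $H_1(C,\Q)$ and of its invariant part. Let $\cH_0$ be the complexification of the latter. The holomorphic forms on $C$ are the $Q\Omega$ with $\deg Q\le d-3$. Let $H^+\subseteq H_1(C,\C)$ be their annihilator, so that $H_1(C,\C)=H^+\oplus\overline{H^+}$. For $1\le i\le d-1$, let $\cH_i$ be the $\zeta^i$-eigenspace of $H^+$, and put $\cH_{-i}=\overline{\cH_i}$.

For $\gamma\in\cH_i$, the form $\mu_\gamma$ is supported in degrees congruent to $i-2$ modulo $d$, and it vanishes below degree $d-2+i$. Restriction to that degree gives a map $\cH_i\to(R^f_{d-2+i})^*$. It is injective, by Proposition \ref{classical}(i) if $i\ge0$, and because $H^+\cap\overline{H^+}=0$ if $i<0$. Both $\cH(f)$ and $R^f$ have dimension $(d-1)^2$, so all these maps are isomorphisms. In particular
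$$\dim\cH_i=d-1-|i|.$$
The same applies to $-f$. By Proposition \ref{classical}(ii) and (iv), the primitive $(1,1)$-classes of the surface $f(u)=f(v)$ form the space $\bigoplus_i\cH_i(f)\otimes\cH_{-i}(-f)$.

Let $\rho$ be a non-zero linear form on $R^f_{2d-4}$. The leading term of $\lambda_t$ is $Q(u)Q'(v)\mapsto t^{\deg Q}\rho(QQ')$. Hence $\lambda_1$, which we choose rational, is a non-degenerate tensor. Up to a scalar we have $\lambda_t=(\tau\otimes1)\lambda_1$, where $\tau$ acts on $\cH_i$ as $t^i$. So the pair is rational if and only if a non-zero multiple of $\tau$ is defined over $\Q$. As $\tau$ is the identity on the rational subspace $\cH_0$, this means that $\tau$ itself is defined over $\Q$.

Suppose that it is. Since $t^d\ne1$, the $\cH_i$ are the joint eigenspaces of the two rational operators $\zeta$ and $\tau$. Every automorphism of $\C$ permutes these eigenspaces and preserves their dimensions. So it sends $\cH_1$ to $\cH_{\pm1}$, and the pair $(\zeta,t)$ to $(\zeta,t)$ or $(\zeta^{-1},t^{-1})$. Therefore $\Q(\zeta)$ is quadratic, which gives $d\in\{4,6\}$. Moreover $t\in\Q(\zeta)$, $\bar t=t^{-1}$, and $H^+$ is defined over $\Q(\zeta)$. Conversely, these conditions imply that $\tau$ is defined over $\Q(\zeta)$ and commutes with complex conjugation, so it is defined over $\Q$.

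It remains to interpret the condition on $H^+$. If it holds, let $\Q(\zeta)$ act by scalars on $H^+$ and by the conjugate scalars on $\overline{H^+}$. This action is rational, and every $\Q(\zeta)$-line of $H_1(C,\Q)$ is a sub-Hodge structure. So the Jacobian of $C$ is isogenous to a power of $\C/\Z[\zeta]$. The converse holds because the Hodge decomposition of this elliptic curve is defined over $\Q(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{shape} we may assume that $(F,\Pi)$ is a direct sum of pairs of shapes (A) and (B), with classes $\lambda^a$. By Proposition \ref{classical}(ii) and (iv), the class $\bigotimes\lambda^a$ has type $(\frac n2,\frac n2)$, and its leading term is the product of the leading terms. So its subspace is $\Pi$. By Proposition \ref{lintype}, $\Pi$ comes from a Hodge cycle if and only if $\bigotimes\lambda^a$ is proportional to a rational class. A pure tensor has this property if and only if each of its factors does. Lemmas \ref{typeA} and \ref{typeB} now give the classification.

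Each rational $\lambda^a$ is the primitive class of an algebraic cycle, by the Lefschetz $(1,1)$ theorem in case (B). By \cite[Theorem 1.2]{DV2}, the polynomial $P$ of a join is, up to a non-zero constant, the product of the polynomials of its factors. Hence $\lambda$ is a rational multiple of the primitive class of the join of these cycles.
\end{proof}

\begin{remark}\label{fermat}
For a Fermat variety, Proposition \ref{shape} leaves only pairs of shape (A), with $f=x_i^d+x_j^d$. For $d\ge4$, four consecutive roots of $f$ have cross-ratio $2+2\cos\frac{2\pi}d$. So $f(p)\ne0$ is possible only for $d=3,4,6$. In these degrees, by Hilbert's Theorem 90, the map $q\mapsto\zeta_{2d}(q-\zeta_d)/(q-\bar\zeta_d)$ sends $\PP^1(\Q)$ onto $\zeta_{2d}\cdot\mathbb S^1_{\Q(\zeta_d)}$. This set contains the roots of $f$, so it is the set of admissible points $p$, in agreement with \cite[Theorem 1.1]{DV1}.
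\end{remark}

\begin{remark}\label{quartic}
For $d=4$, the spaces $\cH_{\pm1}$ are full eigenspaces of $\zeta$, and $\cH_2\oplus\cH_{-2}$ is the homology of the elliptic curve $w^2=f$. So the condition on $f$ in (B) says that this curve is isogenous to $\C/\Z[i]$. Infinitely many inequivalent $f$ satisfy it. Take such an $f$ and $t\in\mathbb S^1_{\Q(i)}$ with $t^4\ne1$, and add pairs of type (A) in which $p$ is a root. We get fake linear cycles in every even dimension $n\ge4$ with $F|_{\Pi_\lambda}=(t^4-1)f$. They are neither pencil cycles nor joins of $0$-dimensional cycles, since for those $F|_{\Pi_\lambda}$ is a sum of powers of independent linear forms.
\end{remark}

\section{The tangent cone and proof of Theorem \ref{thmC}}\label{s7}

Let $F=f(x_0,y_0)+g(x_1,y_1)$ have degree $6$, with $\Pi_\lambda=\{y_0=y_1=0\}$ and $f(1,0)g(1,0)\ne0$. Then $\mu=\mu_\lambda=\mu'\otimes\mu''$. Each factor is supported in degrees $4,10,16,\dots$, and in degree $4$ it is a multiple of the evaluation at $(1,0)$. In particular, $\mu$ vanishes on the multiples of $y_0y_1$ of degree $<20$.

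Choose $v\ne0$ such that $y_0$ divides $\partial_vf$. Then $y_0(v)\ne0$, because $f(1,0)\ne0$. Identity \eqref{basic} also holds for $\mu'$, and it shows that $y_0^2\mu'$ defines a non-zero form on the socle $R^f_8$. Hence $y_0^3\mu'$ and $y_0^4\mu'$ define non-zero forms on $R^f_7$ and $R^f_6$. The same holds for $\mu''$.

\begin{proof}[Proof of Theorem \ref{thmC}]
The scheme $V_\lambda$ is defined by the ten series $\mu^{F+G}_\lambda(E)$, where $E$ is a quadratic monomial. The three monomials in $x_0,x_1$ give independent linear terms. They define a smooth germ with tangent space $J^{F,\lambda}_6$. By \eqref{taylor}, and up to non-zero constants, the other seven series start with
\begin{equation}\label{initial}
\mu(y_0\ell\,G^2),\qquad\mu(y_1\ell'G^2),\qquad\mu(y_0y_1G^3),
\end{equation}
where $\ell\in\{x_0,y_0,x_1\}$ and $\ell'\in\{x_0,x_1,y_1\}$.

It is enough to show that these seven forms define a reduced complete intersection in $J^{F,\lambda}_6$. Indeed, this scheme is then the tangent cone of $V_\lambda$, and a local ring with reduced tangent cone is reduced. A graded ring is reduced if its quotient by a regular sequence of linear forms is reduced. So we may check the claim on the subspace $(y_0,y_1)_6$. Its elements are written uniquely as
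$$
G=y_0D_0+y_1D_1+y_0y_1D,
$$
with $D_0\in\C[x_0,y_0,x_1]_5$, $D_1\in\C[x_0,x_1,y_1]_5$ and $D\in S_4$.

The first three quadrics become $\psi(\ell D_0^2)$, where $\psi=y_0^3\mu$ is a non-zero form on $R_{11}$ killed by $y_1$. By Lemma \ref{ess}, $\ell\psi\ne0$ for every non-zero linear form $\ell$ in $x_0,y_0,x_1$. A monomial with exponents $(4,4,2)$ has $13$ divisors of degree $5$, so $\codim I^{\ell\psi}_5\ge13$ by Theorem \ref{egh}. The differentials of the three quadrics are dependent at $D_0$ exactly when $D_0\in I^{\ell\psi}$ for some $\ell\ne0$. This happens in codimension at least $11$. Hence these quadrics define a generically smooth, and therefore reduced, complete intersection $C_0$ in the space of the $D_0$. In the same way, the next three define a reduced complete intersection $C_1$ in the space of the $D_1$.

As a polynomial in $D$, the cubic in \eqref{initial} has top degree part $\chi(D^3)$, where $\chi=y_0^4y_1^4\mu$ on $S_{12}$. The form $\chi$ is the product of non-zero forms on $R^f_6$ and $R^g_6$. So $S/I^\chi$ is a tensor product of two Gorenstein algebras of socle degree $6$, and $\dim(S/I^\chi)_4\ge5$. This dimension is the number of essential variables of $\chi(D^3)$. A cubic form with a repeated factor has at most two, so $\chi(D^3)$ is squarefree.

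Consequently, for every $(D_0,D_1)$ the cubic in \eqref{initial} is a non-zero squarefree polynomial in $D$. It defines a hypersurface of $C_0\times C_1\times S_4$ which is flat over $C_0\times C_1$ with reduced fibres. This hypersurface is therefore reduced, as required. The assertion on the Fermat sextic follows from Remark \ref{fermat}.
\end{proof}

\begin{thebibliography}{Mov21}

\bibitem[CG80]{CG} J. Carlson and P. Griffiths. Infinitesimal variations of Hodge structure and the global Torelli problem. In \emph{Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers}, Sijthoff \& Noordhoff, 1980.

\bibitem[DV21]{DV1} J. Duque Franco and R. Villaflor Loyola. On fake linear cycles inside Fermat varieties. arXiv:2112.14818.

\bibitem[DV23]{DV2} J. Duque Franco and R. Villaflor Loyola. Periods of join algebraic cycles. arXiv:2312.17222.

\bibitem[EGH93]{EGH} D. Eisenbud, M. Green and J. Harris. Higher Castelnuovo theory. \emph{Ast\'erisque} 218, 1993.

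\bibitem[Gre89]{Gre} M. Green. Components of maximal dimension in the Noether--Lefschetz locus. \emph{J. Differential Geom.} 29, 1989.

\bibitem[Gri69]{Gri} P. Griffiths. On the periods of certain rational integrals I, II. \emph{Ann. of Math.} 90, 1969.

\bibitem[Klo24]{Klo} R. Kloosterman. Hodge loci associated with linear subspaces intersecting in codimension one. arXiv:2401.10775.

\bibitem[Mac05]{Mac} C. Maclean. A second-order invariant of the Noether--Lefschetz locus and two applications. \emph{Asian J. Math.} 9, 2005.

\bibitem[Mov17]{Mov17} H. Movasati. Gauss--Manin connection in disguise: Noether--Lefschetz and Hodge loci. \emph{Asian J. Math.} 21, 2017.

\bibitem[Mov21]{Mov21} H. Movasati. \emph{A course in Hodge theory, with emphasis on multiple integrals}. International Press, 2021.

\bibitem[OAI26]{OAI} OpenAI. The Artinian Lex-Plus-Powers Betti Theorem. Preprint, September 2026, github.com/openai/math.

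\bibitem[Otw02]{Otw02} A. Otwinowska. Sur la fonction de Hilbert des alg\`ebres gradu\'ees de dimension 0. \emph{J. Reine Angew. Math.} 545, 2002.

\bibitem[Otw03]{Otw03} A. Otwinowska. Composantes de petite codimension du lieu de Noether--Lefschetz: un argument asymptotique en faveur de la conjecture de Hodge pour les hypersurfaces. \emph{J. Algebraic Geom.} 12, 2003.

\bibitem[ST71]{ST} M. Sebastiani and R. Thom. Un r\'esultat sur la monodromie. \emph{Invent. Math.} 13, 1971.

\bibitem[Vil18]{VilP} R. Villaflor Loyola. Periods of complete intersection algebraic cycles. arXiv:1812.03964.

\bibitem[Vil20]{VilS} R. Villaflor Loyola. Small codimension components of the Hodge locus containing the Fermat variety. arXiv:2001.01019.

\bibitem[Voi88]{Voi} C. Voisin. Une pr\'ecision concernant le th\'eor\`eme de Noether. \emph{Math. Ann.} 280, 1988.

\end{thebibliography}

\end{document}
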